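\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem*{mthm*}{Main Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\codim}{codim}

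\title{BUMPLESS PIPE DREAMS FOR EVERY DIAGONAL TERM ORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z. Hamaker, O. Pechenik and A. Weigandt conjectured that, under any diagonal term order, the components of the Gr\"obner degeneration of a matrix Schubert variety, counted with multiplicity, are indexed by bumpless pipe dreams. P. Klein and A. Weigandt proved this for a special family of diagonal orders. We prove the conjecture in full. A lemma on conormal vectors shows that the components and their multiplicities are the same for all diagonal orders, although the initial ideals differ, and a linkage argument computes them. By the same method we determine the components and multiplicities of all diagonal degenerations of symmetric and skew-symmetric matrix Schubert varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field and let $\K[z_{ij}]$ be the coordinate ring of the space of $n\times n$ matrices. For $w\in S_n$, the \textbf{matrix Schubert variety} $X_w$ consists of the matrices whose northwest submatrices have rank at most that of the corresponding submatrices of $w$. W. Fulton \cite{Ful92} showed that the minors expressing these conditions generate its prime ideal $I_w$. A. Knutson and E. Miller \cite{KM} showed that every antidiagonal term order degenerates $X_w$ to the same reduced union of coordinate subspaces, indexed by the pipe dreams of $w$.

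A term order is \textbf{diagonal} if the initial term of each minor is the product of the entries on its main diagonal. These orders behave much less regularly. The initial ideal of $I_w$ can be non-radical, it can have embedded primes, and it depends on the diagonal order chosen, for instance when $w=214365$ \cite{KW}. No explicit Gr\"obner basis is known in general. Nevertheless, the bumpless pipe dreams of T. Lam, S. J. Lee and M. Shimozono \cite{LLS} were expected to describe the components in all cases.

\begin{conjecture*}[{Hamaker, Pechenik and Weigandt \cite[Conjecture 1.2]{HPW}}]
For any diagonal term order, the irreducible components of the Gr\"obner degeneration of $X_w$, counted with multiplicities, correspond to the reduced bumpless pipe dreams of $w$.
\end{conjecture*}

We prove this conjecture.

\begin{mthm*}
Let $\K$ be any field, $w\in S_n$, and $\prec$ any diagonal term order. The minimal primes of $\ini_\prec(I_w)$ are the ideals $\langle z_{ij}\mid (i,j)\in D\rangle$, where $D$ is the set of blank tiles of a reduced bumpless pipe dream of $w$. The multiplicity of this prime is the number of reduced bumpless pipe dreams of $w$ whose set of blank tiles is $D$.
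\end{mthm*}

The proof is completed in Theorem \ref{thm:main}. Earlier results restrict either the permutation or the order. For all diagonal orders, Knutson, Miller and A. Yong \cite{KMY} treated vexillary permutations, and \cite{HPW} treated the larger class of banner permutations. Klein \cite{Kle} characterized by pattern avoidance when the generators used in \cite{HPW} are a diagonal Gr\"obner basis. The closest result is that of Klein and Weigandt \cite{KW}. It covers every $w$, for a family of diagonal orders adapted to the transition recursion, including lexicographic orders that start in the southeast corner.

Bumpless pipe dreams for symmetric and for skew-symmetric matrices were recently introduced by E. Marberg, A. Morales and T. Yu \cite{MMY} and by Hamaker and Weigandt \cite{HW}, who proved polynomial formulas with them. A diagonal Gr\"obner basis for vexillary involutions is given in \cite{MMY}. We show that these objects describe the degenerations in general.

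\begin{thm*}
Over $\mathbb{C}$ and for every diagonal term order, the components of the degeneration of a skew-symmetric matrix Schubert variety, with their multiplicities, are given by the reduced symplectic bumpless pipe dreams. For a symmetric matrix Schubert variety they are given by the bumpless involution pipe dreams, each counted with an explicit power of $2$.
\end{thm*}

This is also part of Theorem \ref{thm:main}. It uses the formulas of the preprints \cite{HW,MMY} for one count of degrees. The Main Theorem does not depend on them.

Our starting point is E. Neye's proof \cite{Neye} that essential minors form Gr\"obner bases of Schubert patch ideals, a multigraded form of the linkage method of E. Gorla, J. Migliore and U. Nagel \cite{GMN}. In that proof the largest variable of a lexicographic order is removed, and the ideal is replaced by two smaller ideals of the same family. One inclusion of monomial ideals is visible directly, and Hilbert functions turn it into an equality. The same splitting is the geometric vertex decomposition of \cite{KMY}, which was related to liaison in \cite{KR} and is used in \cite{KW}. We run this argument on cycles instead of ideals, with the degree in place of the Hilbert function. In this form it needs no generators, and it applies to the symmetric varieties, which need not be normal.

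Linkage only handles orders with a dominant variable. The new step, Theorem \ref{thm:indep}, is that all diagonal orders give the same cycle. It rests on Lemma \ref{lem:key}, which concerns pairs of matrices whose two products are triangular. Such pairs form Knutson's lower-upper scheme \cite{Knu}. Knutson and P. Zinn-Justin \cite{KZJ1,KZJ2} degenerated that scheme for particular weights by following certain partial sums, called fluxes. The diagonal entries of the partial products in Lemma \ref{lem:key} are fluxes in their sense. We control them for all diagonal weights by using that the partial products are nilpotent.

\subsection*{Structure of the paper}
Section \ref{sec:back} recalls the three families of varieties and their pipe dreams. Section \ref{sec:link} sets up linkage for cycles. In Section \ref{sec:indep} we prove the key lemma and the independence of the term order. The Main Theorem and its two analogues are proved in Section \ref{sec:main}. Section \ref{sec:further} records consequences for arbitrary Borel-stable ideals.

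\section{Combinatorial and Matrix Schubert Variety Background}\label{sec:back}

Initial ideals commute with field extension, so from now on $\K$ is algebraically closed.

\subsection{Three families of matrix Schubert varieties}
Let $B_-$ be the group of invertible lower triangular $n\times n$ matrices. We treat three cases together. Each has a space of matrices $\M$, a group $B$ acting on it, and a set of cells $\cC$.
\begin{itemize}
\item[(G)] All matrices, with $B=B_-\times B_-$ acting by $gZh^T$, and $\cC=\{1,\dots,n\}^2$.
\item[(O)] Symmetric matrices, with $B=B_-$ acting by $gZg^T$, and $\cC=\{(i,j)\mid i\ge j\}$.
\item[(Sp)] Skew-symmetric matrices, with $B=B_-$ acting by $gZg^T$, and $\cC=\{(i,j)\mid i>j\}$.
\end{itemize}
In cases (O) and (Sp) we take $\K=\mathbb{C}$. The coordinate ring of $\M$ is $R=\K[z_{ij}\mid (i,j)\in\cC]$. We write $E_{ij}\in\M$ for the coordinate vector of a cell $(i,j)\in\cC$, and $Z_{i\times j}$ for the northwest $i\times j$ submatrix of $Z$. The rank of $Z_{i\times j}$ is constant on $B$-orbits.

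A \textbf{state} is a partial permutation matrix in $\M$, where in case (Sp) the nonzero entries above the diagonal are $-1$. In cases (O) and (Sp) we also view a state as an involution of a subset of $\{1,\dots,n\}$, its \textbf{support}.

Let $w\in S_n$ be arbitrary in case (G), an involution in case (O), and a fixed-point-free involution in case (Sp). We identify $w$ with the state whose nonzero entries are at $(i,w(i))$. The \textbf{matrix Schubert variety} of $w$ is
\[
X_w=\overline{B\cdot w}=\{Z\in\M\mid \rank Z_{i\times j}\le\rank w_{i\times j}\text{ for all }i,j\};
\]
see \cite{Ful92,BC,Che} for the equality. Its prime ideal is $I_w\subseteq R$.

\subsection{Bumpless pipe dreams}
There are six tiles: blank, horizontal, vertical, cross, the \textbf{down-elbow} joining the south edge to the east edge, and the \textbf{up-elbow} joining the west edge to the north edge. A tile is determined by which of its four edges are occupied. A \textbf{bumpless pipe dream} (BPD) is a tiling of the $n\times n$ grid that forms $n$ pipes, each running from the south border to the east border. It is \textbf{reduced} if no two pipes cross twice, and \textbf{symmetric} if it is invariant under transposition.

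Let $r(i,j)$ be the number of occupied south edges among the first $j$ tiles of row $i$, with $r(0,j)=0$. Then $r(i,j)-r(i-1,j-1)$ is the number of pipes in the tile $(i,j)$, and $r(i,j)=\min(i,j)$ on the border. Summing along diagonals gives the following fact.
\begin{equation}\label{eq:balance}
\text{Each diagonal $i-j=\text{const}$ contains as many crosses as blank tiles.}
\end{equation}
The \textbf{letter} of a cross at $(i,j)$ is $r(i-1,j-1)+1$. List the crosses so that $(i,j)$ precedes $(i',j')$ whenever $i\ge i'$ and $j\le j'$. If their letters are $a_1,\dots,a_l$, the \textbf{permutation} of the BPD is the Demazure product $s_{a_1}\circ\cdots\circ s_{a_l}$, which does not depend on the list \cite{Wei}. For a reduced BPD it sends $i$ to the starting column of the pipe that ends in row $i$.

For an involution $w$ with $\cyc(w)$ two-cycles, put $\hat\ell(w)=(\ell(w)+\cyc(w))/2$.

\begin{defn}\label{def:P}
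For a BPD $P$, let $D(P)$ be the set of its blank cells in $\cC$, and $\db(P)$ the number of its blank cells on the main diagonal. Define a set $\cP(w)$ and weights $\mu(P)$ as follows.
\begin{itemize}
\item[(G)] $\cP(w)$ consists of the reduced BPDs with permutation $w$, and $\mu(P)=1$.
\item[(O)] $\cP(w)$ consists of the symmetric BPDs with permutation $w$ and $|D(P)|=\hat\ell(w)$, and $\mu(P)=2^{\cyc(w)-\db(P)}$.
\item[(Sp)] $\cP(w)$ consists of the symmetric reduced BPDs with permutation $w$, and $\mu(P)=1$.
\end{itemize}
\end{defn}

The lower halves of these tilings are the bumpless involution pipe dreams of \cite{MMY} in case (O), and the reduced symplectic bumpless pipe dreams of \cite{HW} in case (Sp).

Give $z_{ij}$ the weight $x_i-y_j$ in case (G) and $x_i+x_j$ otherwise. The multidegree of $X_w$ is then the double, orthogonal or symplectic Schubert polynomial of $w$, by \cite[Theorem A]{KM} and \cite[Theorem 1.2]{HMP}. This polynomial equals
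\[
\sum_{P\in\cP(w)}\mu(P)\prod_{(i,j)\in D(P)}(\text{weight of }z_{ij}),
\]
by \cite[Theorem 5.13]{LLS}, the first main theorem of \cite{MMY}, and the first main theorem of \cite{HW} at $\beta=0$, respectively. We need only the following consequence.

\begin{thm}[\cite{KM,LLS,HMP,MMY,HW}]\label{thm:degree}
Every $P\in\cP(w)$ has $|D(P)|=\codim X_w$, and $\deg X_w=\sum_{P\in\cP(w)}\mu(P)$.
\end{thm}

\subsection{Diagonal term orders and weights}
In all three cases, we call a term order on $R$ \textbf{diagonal} if
\begin{equation}\label{eq:diag}
z_{ij}z_{i'j'}\succ z_{ij'}z_{i'j}
\end{equation}
whenever $i<i'$, $j<j'$, and none of the four entries vanishes identically on $\M$. Signs are ignored. In cases (G) and (O) this holds for every order that selects the main diagonal of each minor. In case (Sp) it says that $z_{ba}z_{dc}\succ z_{ca}z_{db}\succ z_{da}z_{cb}$ for $a<b<c<d$.

The \textbf{reading order} lists $\cC$ row by row from the top, each row from left to right. Let $\prec_0$ be the lexicographic order in which later variables are larger. It is diagonal, because $z_{i'j'}$ is the last of the variables in \eqref{eq:diag}.

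A \textbf{diagonal weight} is an integer $n\times n$ matrix $\omega$, symmetric in cases (O) and (Sp), with
\begin{equation}\label{eq:weight}
\omega_{ij}+\omega_{i'j'}>\omega_{ij'}+\omega_{i'j}\qquad\text{for all }i<i',\ j<j'.
\end{equation}
For any weight $\omega$, the ideal $\ini_\omega(I)$ is generated by the highest weight parts of the elements of $I$. It need not be a monomial ideal.

\begin{lem}\label{lem:weight}
For a diagonal term order $\prec$ and a homogeneous ideal $I$, there is a diagonal weight $\omega$ with $\ini_\omega(I)=\ini_\prec(I)$.
\end{lem}

\begin{proof}
Any finitely many comparisons under a term order are realized by an integer weight \cite[\S15.8]{Eis}. Apply this to the terms of a Gr\"obner basis of $I$ and to the comparisons \eqref{eq:diag}. This settles cases (G) and (O).

In case (Sp) we must still choose the entries $\omega_{kk}$. Multiply $\omega$ by $3$, put
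\[
\omega_{kk}=\omega_{k,k-1}+\omega_{k+1,k}-\omega_{k+1,k-1}-1\qquad(1<k<n),
\]
and take $\omega_{11}$ and $\omega_{nn}$ large. It suffices to check \eqref{eq:weight} for $i'=i+1$ and $j'=j+1$. If exactly one of the four cells is on the diagonal, the two sides differ by $1$. If $i=j=k$ with $1<k<n-1$, they differ by
\[
\omega_{k,k-1}+\omega_{k+2,k+1}-\omega_{k+1,k-1}-\omega_{k+2,k}-2\ge1 .
\]
The other cases hold by construction.
\end{proof}

\begin{ex}\label{ex:2143}
Let $w=2143$. In cases (G) and (O), $I_w=\langle z_{11},\det Z_{3\times3}\rangle$. Every diagonal order gives the initial ideal $\langle z_{11},z_{12}z_{21}z_{33}\rangle$ in case (G), and $\langle z_{11},z_{21}^2z_{33}\rangle$ in case (O). In case (O) the set $\cP(w)$ has two elements. Their blank sets are $\{(1,1),(3,3)\}$ and $\{(1,1),(2,1)\}$, and their weights are $1$ and $2$. \qed
\end{ex}

\section{Initial Cycles via Linkage}\label{sec:link}

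In this section $R$ is any polynomial ring over $\K$, and its ideals are homogeneous.

\subsection{Initial cycles}
If $\hgt I\ge h$, let
\[
[I]_h=\sum_{\hgt\fp=h}\len\big((R/I)_\fp\big)\,[\fp]
\]
be the cycle of $I$ in codimension $h$. The next lemma is a standard property of flat limits.

\begin{lem}\label{lem:add}
Let $\omega$ be an integer weight. If $\fp$ is a prime of height $h$, then all minimal primes of $\ini_\omega(\fp)$ have height $h$. If $\hgt I\ge h$, then
\[
[\ini_\omega(I)]_h=\sum_{\hgt\fp=h}\len\big((R/I)_\fp\big)\,[\ini_\omega(\fp)]_h .
\]
The same statements hold for a term order in place of $\omega$.
\end{lem}

\begin{proof}
Apply the automorphism $z_c\mapsto t^{-\omega_c}z_c$ of $R[t^{\pm1}]$ to $IR[t^{\pm1}]$, and let $\tilde I$ be the contraction of the result to $R[t]$. Then $t$ is a nonzerodivisor modulo $\tilde I$, and $R[t]/(\tilde I,t)=R/\ini_\omega(I)$ \cite[Theorem 15.17]{Eis}. The minimal primes of $\tilde I$ are the primes $\tilde\fp$ with $\fp$ minimal over $I$, with the same heights and multiplicities. The first claim follows from Krull's principal ideal theorem.

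For the second, let $\fq\supseteq\ini_\omega(I)$ be a prime of height $h$, and let $A$ be the localization of $R[t]/\tilde I$ at $(\fq,t)$. It has dimension one. By \cite[Lemma A.2.7]{Ful98},
\[
\len(A/tA)=\sum_{\tilde\fp}\len(A_{\tilde\fp})\,\len\big(A/(\tilde\fp,t)\big),
\]
summed over the minimal primes of $A$. This is the coefficient of $[\fq]$ in the asserted identity. Finally, a term order agrees with a single weight on any finite set of ideals.
\end{proof}

For a term order $\prec$ and a prime $I$ of height $h$, the cycle $[\ini_\prec(I)]_h$ is a combination of primes $\langle z_c\mid c\in D\rangle$ with $|D|=h$. Replacing each such prime by $z^D=\prod_{c\in D}z_c$ gives a polynomial $\Phi_\prec(I)$. It records all components of the degeneration and their multiplicities, and its coefficients sum to $\deg(R/I)$. Inequalities between such polynomials are meant coefficient by coefficient.

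\subsection{The linkage step}
Write $R=R'[y]$, and fix a lexicographic order in which $y$ is the largest variable. We omit it from the notation. For an ideal $I\subseteq R$, put $N=I\cap R'$, and let $J\subseteq R'$ be the ideal of leading coefficients of the elements of $I$, viewed as polynomials in $y$. In the setting of \cite{Neye}, $I$ is obtained from $J$ by an elementary biliaison on $N$, and $\ini(I)=\ini(N)+y\cdot\ini(J)$. The following part of this relation holds for every prime.

\begin{lem}\label{lem:link}
Let $I$ be a prime of height $h$. If $I=NR$, then $\hgt N=h$ and $\Phi(I)=\Phi(N)$. Otherwise $\hgt N=h-1$, $\hgt J\ge h$, and
\[
\Phi(I)\ \ge\ y\,\Phi(N)+\sum_{\fp\subseteq R',\ \hgt\fp=h}\len\big((R'/J)_\fp\big)\,\Phi(\fp).
\]
\end{lem}

\begin{proof}
The first case is clear. In the second, $I$ lies over the prime $N$ and strictly contains $NR$, so $\hgt N=h-1$. An element of $I\setminus NR$ of least degree in $y$ has leading coefficient outside $N$. Hence $J\supsetneq N$ and $\hgt J\ge h$.

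Let $J_d$ consist of the coefficients of $y^d$ in the elements of $I$ of degree at most $d$ in $y$. Then $N=J_0\subseteq J_1\subseteq\cdots$ has union $J$, and $\ini(I)=\bigoplus_d y^d\ini(J_d)$. At a monomial prime not containing $y$, the variable $y$ is a unit, so $\ini(I)$ and $\ini(J)$ have the same multiplicity there. By Lemma \ref{lem:add}, these primes give the sum over $\fp$. Since $R/\ini(I)$ surjects onto $R'/\ini(N)$, the primes containing $y$ give at least $y\,\Phi(N)$.
\end{proof}

\section{Independence of the Diagonal Term Order}\label{sec:indep}

\subsection{The Key Lemma}

\begin{lem}\label{lem:key}
Let $\cO$ be a discrete valuation ring with maximal ideal $\fm$ and fraction field $L$. Let $0\ne t\in\fm$, and let $\omega$ satisfy \eqref{eq:weight}. Let $Z$ and $M$ be $n\times n$ matrices over $L$ such that $ZM^T$ is strictly lower triangular and $M^TZ$ is strictly upper triangular. Suppose that
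\[
U_{ij}=t^{\omega_{ij}}Z_{ij}\qquad\text{and}\qquad V_{ij}=t^{-\omega_{ij}}M_{ij}
\]
lie in $\cO$ for all $i,j$. Then $U_{ij}V_{ij}\in\fm$ for all $i,j$.
\end{lem}

\begin{proof}
For $0\le k\le n$, let $Z_k$ and $M_k$ consist of the first $k$ columns of $Z$ and $M$. The matrix $M_k^TZ_k$ is the northwest $k\times k$ block of $M^TZ$, so it is nilpotent. Therefore $Z_kM_k^T$ is nilpotent as well.

Fix $k\ge1$. Let $\Delta$ be the diagonal matrix with entries $t^{\omega_{1k}},\dots,t^{\omega_{nk}}$, and put
\[
Q^-=\Delta Z_{k-1}M_{k-1}^T\Delta^{-1},\qquad Q^+=\Delta Z_kM_k^T\Delta^{-1}.
\]
Both are nilpotent. Their entries are $Q^-_{ab}=\sum_{j<k}T_{abj}$ and $Q^+_{ab}=\sum_{j\le k}T_{abj}$, where
\[
T_{abj}=t^{\omega_{ak}-\omega_{bk}}Z_{aj}M_{bj}=t^{(\omega_{ak}+\omega_{bj})-(\omega_{aj}+\omega_{bk})}\,U_{aj}V_{bj}.
\]
By \eqref{eq:weight}, the last exponent has the sign of $(a-b)(k-j)$. This has three consequences.
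\begin{enumerate}
\item If $a>b$, then $Q^-_{ab}\in\fm$. If $a=b$, then $Q^-_{ab}\in\cO$.
\item If $a<b$, then $(ZM^T)_{ab}=0$, so $Q^+_{ab}=-\sum_{j>k}T_{abj}\in\fm$.
\item For all $a,b$, we have $Q^+_{ab}-Q^-_{ab}=U_{ak}V_{bk}\in\cO$.
\end{enumerate}
So both matrices have all their entries in $\cO$. Modulo $\fm$, the matrix $Q^-$ is upper triangular and $Q^+$ is lower triangular. A nilpotent triangular matrix over a field has zero diagonal. Hence $U_{ak}V_{ak}=Q^+_{aa}-Q^-_{aa}\in\fm$ for every $a$.
\end{proof}

\subsection{The initial cycle is constant}
We return to the three cases of Section \ref{sec:back}. Let $X\subseteq\M$ be a $B$-stable irreducible closed subvariety of codimension $h$. Its prime ideal $I$ is homogeneous, since $B$ contains the scalings.

\begin{prop}\label{prop:coord}
For every diagonal weight $\omega$, each minimal prime of $\ini_\omega(I)$ is generated by $h$ variables.
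\end{prop}

\begin{proof}
By Lemma \ref{lem:add}, $V(\ini_\omega(I))$ has pure codimension $h$. It therefore suffices to show that each of its points $\bar U$ has at least $h$ zero coordinates. The variety then lies in the finite union of the coordinate subspaces of codimension $h$, and each component is one of them.

The point $(\bar U,0)$ lies on the irreducible variety $V(\tilde I)$ from the proof of Lemma \ref{lem:add}. Choose an irreducible curve in $V(\tilde I)$ through this point that is not contained in $\{t=0\}$, and normalize it. This gives a discrete valuation ring $\cO\supseteq\K$ with residue field $\K$ and fraction field $L$, an element $0\ne t\in\fm$, and a point $Z\in X(L)$, such that $U_{ij}=t^{\omega_{ij}}Z_{ij}$ lies in $\cO$ and reduces to $\bar U_{ij}$.

Consider the linear map $\xi\mapsto\xi\cdot Z$ from the Lie algebra of $B$ to $\M$. At a smooth point of $X$ its image is tangent to $X$. So its minors of size $\dim X+1$ lie in $I$, and it has rank at most $\dim X$ at our point $Z$ too. Let $\mathcal N\subseteq\M\otimes L$ be the annihilator of its image under the nondegenerate pairing $\langle A,M\rangle=\operatorname{tr}(AM^T)$. Then $\dim_L\mathcal N\ge h$.

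We claim that each $M\in\mathcal N$ satisfies the triangularity conditions of Lemma \ref{lem:key}. In case (G), we have $\operatorname{tr}(\xi ZM^T)=0$ and $\operatorname{tr}(\eta^TM^TZ)=0$ for all lower triangular $\xi$ and $\eta$. These are exactly the two conditions. In cases (O) and (Sp), we have $\langle\xi Z+Z\xi^T,M\rangle=2\operatorname{tr}(\xi ZM^T)$, which gives the first condition. The second follows from $M^TZ=(ZM^T)^T$.

Let $\mathcal V\subseteq L^{\cC}$ be the image of $\mathcal N$ under $M\mapsto(t^{-\omega_{ij}}M_{ij})_{(i,j)\in\cC}$. The module $\mathcal V\cap\cO^{\cC}$ is a direct summand of $\cO^{\cC}$ of rank $\dim_L\mathcal N$. So its reduction modulo $\fm$ is a subspace of $\K^{\cC}$ of dimension at least $h$. By Lemma \ref{lem:key}, every vector in this subspace is supported on the cells where $\bar U$ is zero. There are thus at least $h$ such cells.
\end{proof}

\begin{thm}\label{thm:indep}
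The cycle $[\ini_\omega(I)]_h$ is the same for all diagonal weights $\omega$. In particular, $\Phi_\prec(I)$ is the same for all diagonal term orders $\prec$.
\end{thm}

\begin{proof}
Let $\omega$ and $\omega'$ be diagonal weights. Every rational point of the segment joining them is a positive multiple of a diagonal weight. The Gr\"obner fan of $I$ is a finite complete fan of rational cones \cite[Chapter 2]{Stu}. So finitely many rational points divide the segment into open intervals, on each of which the initial ideal is constant.

Let $\eta$ be an endpoint of one of these intervals, and let $\delta=\pm(\omega'-\omega)$ point from $\eta$ into it. The initial ideal on the interval is $\ini_\delta(\ini_\eta(I))$ \cite[Proposition 1.13]{Stu}. By Proposition \ref{prop:coord}, each minimal prime $\fp$ of $\ini_\eta(I)$ is monomial, so $\ini_\delta(\fp)=\fp$. Lemma \ref{lem:add} now gives
\[
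[\ini_\delta(\ini_\eta(I))]_h=[\ini_\eta(I)]_h .
\]
Thus the cycle on each interval equals the cycle at both of its endpoints, and it is constant along the segment. The statement on term orders follows from Lemma \ref{lem:weight}.
\end{proof}

\section{Bumpless Pipe Dreams via Linkage}\label{sec:main}

It remains to compute the cycle for $\prec_0$. In case (G) this computation recovers a result of \cite{KW}. The rule below is a tile-by-tile form of the transition recursions used in \cite{Wei,KW,HW,MMY}.

\subsection{The states of a pipe dream}
Fix $P\in\cP(w)$. In case (Sp) there is no elbow on the main diagonal, since the pipe through it would be its own mirror image and give a fixed point of $w$. So in that case each diagonal tile is a blank or a cross, determined by its west edge, and we skip these tiles.

We read the tiles of $P$ on $\cC$ in reading order and define states $\pi_0=0,\pi_1,\dots,\pi_{|\cC|}$. In cases (O) and (Sp), each tile is read together with its mirror image and each change is made symmetrically. The rule maintains the following property.
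\begin{itemize}
\item[($*$)] A row of $\pi_m$ is nonzero exactly when the last tile read in that row has its east edge occupied. A column of $\pi_m$ is nonzero exactly when the last tile read in that column has its south edge occupied.
\end{itemize}

\begin{defn}\label{def:rule}
Let $(k,q)$ be the $m$th cell and put $\sigma=\pi_{m-1}$. If the tile is not an elbow, put $\pi_m=\sigma$. If it is a down-elbow, add a nonzero entry at $(k,q)$.

If it is an up-elbow, then by ($*$) the state $\sigma$ has nonzero entries at $(k,b)$ and $(a,q)$, for some $b<q$ and $a<k$. Call the step \textbf{special} if we are in case (O) and either $a=q$ or $q=k$. Define $\pi_m$ as follows.
\begin{enumerate}
\item[(i)] If the step is not special, replace the entries $(k,b)$ and $(a,q)$ by the entry $(a,b)$.
\item[(ii)] If it is special and $\sigma$ has no fixed point strictly between $b$ and $q$, remove $k$ and $q$ from the support and make $b$ a fixed point.
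\item[(iii)] If it is special and $c$ is the largest fixed point of $\sigma$ strictly between $b$ and $q$, remove $k$ and $q$ from the support and join $b$ and $c$ in a two-cycle.
\end{enumerate}
\end{defn}

Property ($*$) follows by induction. In cases (O) and (Sp), the indices $a,b,q,k$ in rule (i) are distinct. In particular, no fixed point is ever created in case (Sp).

\begin{lem}\label{lem:final}
The last state is $w$, and $\mu(P)=2^e$, where $e$ is the number of steps of type {\rm(iii)}.
\end{lem}

\begin{proof}
In cases (G) and (Sp) only rule (i) occurs. The state $\pi_m$ has an entry at $(i,j)$ exactly when a piece of pipe enters the region read so far in column $j$ and leaves it in row $i$. So the last state is $w$.

Consider case (O). For an involution $v$, put $v*s_i=s_i\circ v\circ s_i$. If $v(i)>v(i+1)$, this is $v$. Otherwise it is $vs_i$ when $i$ and $i+1$ are both fixed by $v$, and $s_ivs_i$ when they are not \cite{RS}. We say that the letter $i$ is \emph{idle}, \emph{joins}, or \emph{conjugates}, respectively. In the last two cases $\hat\ell$ increases by one.

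A \emph{run} in row $k$ is a horizontal piece of pipe from a down-elbow at $(k,b)$, with $b<k$, to an up-elbow at $(k,q)$, with $q\le k$, or to a cross at $(k,k)$. Each cross in $\cC$ lies in exactly one run. List these crosses by rows from the top, by runs from the left, and within each run from the right. Let $a_1,\dots,a_l$ be their letters. We claim that
\begin{equation}\label{eq:word}
w=\big(\cdots(1*s_{a_1})*\cdots\big)*s_{a_l}.
\end{equation}
To compute the Demazure product of the northwest $k\times k$ square, we may list row $k$ from left to right, then the square of size $k-1$, then the rest of column $k$ from bottom to top. This column has the same letters as the off-diagonal crosses of row $k$, in reverse order. A cross at $(k,k)$ has letter $r(k-1,k-1)+1$, whereas the letters of the smaller square are at most $r(k-1,k-1)-1$. So we may repeat this letter after the smaller square without changing the product. Letters from different runs of one row differ by at least two, so the runs may be reordered. This proves \eqref{eq:word} by induction on $k$.

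By \eqref{eq:balance}, $l=|D(P)|=\hat\ell(w)$. Hence no letter in \eqref{eq:word} is idle.

Number the support of a state $1,\dots,d$ in increasing order, and extend the resulting involution by the fixed points $d+1,\dots,n$. We show that, between runs, this involution is the partial product in \eqref{eq:word}. Consider the state just before a run that starts in column $b$, and suppose first that the run ends in column $q<k$. The support contains $q$ but not $b$. Its elements between $b$ and $q$ are the columns of the crosses of the run, and their numbers are the letters of these crosses. So the letters of the run move $q$ to the left past these elements, one at a time. They all conjugate, with one exception: if $q$ is a fixed point, it is joined to the first fixed point that it meets. The effect is to rename $q$ as $b$, after this possible joining. This is what rules (i)--(iii) do.

A run that ends in a diagonal up-elbow acts in the same way, with the added fixed point $d+1$ in the role of $q$. If a run ends in a diagonal cross, its first letter joins $d+1$ and $d+2$, and its other letters conjugate. This produces the two-cycle $(k,b)$, as in Definition \ref{def:rule}. A diagonal down-elbow only moves the fixed point $d+1$ into the support.

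So the last state is $w$. Each joining letter adds one two-cycle. These letters correspond to the steps of type (iii) and to the diagonal crosses, and there are $\db(P)$ diagonal crosses by \eqref{eq:balance}. Hence $\cyc(w)=e+\db(P)$.
\end{proof}

\begin{ex}
Take the element of weight $2$ in Example \ref{ex:2143}. Its elbows in $\cC$ are the down-elbows at $(2,2)$, $(3,1)$, $(4,3)$ and the up-elbow at $(3,3)$. In cycle notation, its successive nonzero states are $(2)$, $(1\,3)(2)$, $(1\,2)$ and $(1\,2)(3\,4)$. The third arises from a step of type (iii). \qed
\end{ex}

\subsection{The ideals of the states}
Let $R_m\subseteq R$ be generated by the first $m$ variables, and put $\M_m=\operatorname{Spec}R_m$. An element of $B$ sends each variable to a nonzero multiple of itself plus a linear combination of earlier variables. So $B$ acts on $\M_m$, and it preserves the last coordinate axis.

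For a state $\pi$ supported on the first $m$ cells and, in cases (O) and (Sp), their mirror images, let $I_m(\pi)\subseteq R_m$ be the prime ideal of the closure of $B\cdot\pi$ in $\M_m$. Distinct states give distinct ideals, since the ranks of the northwest submatrices that involve only variables of $R_m$ determine $\pi$.

\begin{lem}\label{lem:step}
Let $(k,q)$ be the $m$th cell and $y=z_{kq}$. Put $\pi=\pi_m$, $\sigma=\pi_{m-1}$ and $I=I_m(\pi)$, and form $N,J\subseteq R_{m-1}$ as in Section \ref{sec:link}.
\begin{enumerate}
\item If the tile is not an up-elbow, then $N=I_{m-1}(\sigma)$.
\item We have $I\ne NR_m$ exactly when the tile is a blank or an up-elbow.
\item If the tile is an up-elbow, then $\fp=I_{m-1}(\sigma)$ contains $J$. If the step has type {\rm(iii)}, then $J_\fp\ne\fp_\fp$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In this case $\sigma$ is the image of $\pi$ under the equivariant projection $\M_m\to\M_{m-1}$.

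(2) By ($*$), the tile is a blank or an up-elbow exactly when row $k$ and column $q$ of $\pi$ are both zero. If they are, adding $E_{kq}$ to $\pi$ raises the rank of $\pi_{k\times q}$. So $V(I)$ does not contain the line through $\pi$ in the direction $E_{kq}$, and $I\ne NR_m$.

Otherwise, $V(I)$ contains this line. If $\pi_{kq}\ne0$, rescale row $k$. If $\pi_{kb}\ne0$ with $b<q$, add multiples of column $b$ to column $q$. If $\pi_{aq}\ne0$ with $a<k$, add multiples of row $a$ to row $k$. In cases (O) and (Sp), perform the mirror operation as well. Each of these operations changes only the last coordinate of $\pi$ in $\M_m$. As $B$ preserves the direction $E_{kq}$, the variety $V(I)$ is a union of lines in this direction, and $I=NR_m$.

(3) We exhibit a curve $Z(\tau)$, $\tau\ne0$, in $B\cdot\pi$. Its first $m-1$ coordinates will be polynomials in $\tau$ that give $\sigma$ at $\tau=0$, and its coordinate $y$ will have a pole at $\tau=0$. It agrees with $\pi$ outside the following block.

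For type (i), the block in rows $a,k$ and columns $b,q$ is
\[
\begin{pmatrix}\tau&\sigma_{aq}\\ \sigma_{kb}&\sigma_{aq}\sigma_{kb}\,\tau^{-1}\end{pmatrix},
\]
together with its mirror image in cases (O) and (Sp). It has rank one and a nonzero northwest entry, so $Z(\tau)\in B\cdot\pi$.

For type (ii) with $q<k$, the block on the indices $b,q,k$ is $vv^T$, where $v=(\tau,1,\tau^{-1})^T$. For type (iii) with $q<k$, choose $\iota$ with $\iota^2=-1$. The block on the indices $b,c,q,k$ is
\[
uv^T+vu^T=\begin{pmatrix}0&\tau&\iota\tau&1\\ \tau&1&0&0\\ \iota\tau&0&1&-\iota\tau^{-1}\\ 1&0&-\iota\tau^{-1}&-\tau^{-2}\end{pmatrix},\qquad
u=\begin{pmatrix}0\\1\\ \iota\\ \tau^{-1}\end{pmatrix},\quad
v=\begin{pmatrix}\tau\\ 1/2\\ -\iota/2\\ -\tau^{-1}/2\end{pmatrix}.
\]
The entry at $(k,k)$ is not a coordinate of $\M_m$ when $q<k$. When $q=k$, we use the same blocks with the next-to-last row and column deleted. In all these cases $Z(\tau)=g\pi g^T$, where $g\in B_-$ is the identity matrix with column $b$ replaced by $v$ and, for type (iii), column $c$ replaced by $u$.

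Now let $g\in B$ be arbitrary. Let $\gamma(\tau)\in\M_{m-1}$ be the projection of $g\cdot Z(\tau)$, and let $\theta(\tau)$ be the reciprocal of its coordinate $y$. Both are regular at $0$, with $\gamma(0)=g\cdot\sigma$ and $\theta(0)=0$. For $f=f_dy^d+\dots+f_0\in I$, with $f_i\in R_{m-1}$, we have
\begin{equation}\label{eq:curve}
f_d(\gamma)+\theta f_{d-1}(\gamma)+\dots+\theta^df_0(\gamma)=0 .
\end{equation}
Setting $\tau=0$ gives $f_d(g\cdot\sigma)=0$. Hence $J\subseteq\fp$.

Suppose the step has type (iii), and differentiate \eqref{eq:curve} at $\tau=0$. If $q=k$, then $\theta'(0)=0$ and $\gamma'(0)=g\cdot E_{cb}$. If $q<k$, then $\gamma'(0)=g\cdot(E_{cb}+\iota E_{qb})$, and $\theta'(0)$ is $\iota$ times a constant that depends only on $g$. In that case we add the equations for $\iota$ and $-\iota$. Either way, each element of $J$ has zero derivative at $g\cdot\sigma$ in the direction $g\cdot E_{cb}$.

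If $J_\fp=\fp_\fp$, then $J$ and $\fp$ agree near $g\cdot\sigma$ for general $g$. Since $\fp$ is $B$-stable, each element of $\fp$ would then have zero derivative at $\sigma$ in the direction $E_{cb}$. But the last row and the last column of $\sigma_{c\times b}$ are zero. Take the minor of $Z_{c\times b}$ on the nonzero rows and columns of $\sigma_{c\times b}$, together with row $c$ and column $b$. It lies in $\fp$, and its derivative at $\sigma$ in that direction is $\pm1$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:height}
At every up-elbow of $P$, we have $\hgt I_{m-1}(\pi_{m-1})=\hgt I_m(\pi_m)$.
\end{cor}

\begin{proof}
Put $h_m=\hgt I_m(\pi_m)$. By Lemmas \ref{lem:link} and \ref{lem:step}, the difference $h_m-h_{m-1}$ is $1$ at a blank tile, at most $0$ at an up-elbow, and $0$ at any other tile. We have $h_0=0$, and $h_{|\cC|}=\codim X_w=|D(P)|$ by Lemma \ref{lem:final} and Theorem \ref{thm:degree}. So the difference is $0$ at every up-elbow.
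\end{proof}

\subsection{The main result}
Case (G) of the next theorem is the Main Theorem.

\begin{thm}\label{thm:main}
In each of the cases {\rm(G)}, {\rm(O)} and {\rm(Sp)}, and for every diagonal term order $\prec$,
\[
\Phi_\prec(I_w)=\sum_{P\in\cP(w)}\mu(P)\,z^{D(P)} .
\]
That is, the minimal primes of $\ini_\prec(I_w)$ are the ideals $\langle z_{ij}\mid(i,j)\in D(P)\rangle$ for $P\in\cP(w)$, and the multiplicity along the prime with cell set $D$ is the sum of $\mu(P)$ over all $P\in\cP(w)$ with $D(P)=D$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:indep} we may take the order to be $\prec_0$. Let $\cP_m(\pi)$ be the set of restrictions to the first $m$ cells of those $P\in\cP(w)$ whose $m$th state is $\pi$. Such a restriction $Q$ determines the states up to $\pi_m$. Let $D(Q)$ be its set of blank cells and $e(Q)$ its number of steps of type (iii). We prove by induction on $m$ that
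\begin{equation}\label{eq:ineq}
\Phi\big(I_m(\pi)\big)\ \ge\ \sum_{Q\in\cP_m(\pi)}2^{e(Q)}z^{D(Q)} .
\end{equation}
For $m=0$ the left side is $1$ and the right side is at most $1$.

Let $m\ge1$ and assume that $\cP_m(\pi)$ is not empty. Let $y$ be the variable of the $m$th cell, and form $N$ and $J$ from $I=I_m(\pi)$. By ($*$), the state $\pi$ determines whether the south and east edges of this cell are occupied. So each $Q\in\cP_m(\pi)$ is determined by its restriction $Q'$ to the first $m-1$ cells.

Suppose that one of these two edges is occupied. Then every $Q'$ lies in $\cP_{m-1}(\sigma)$, where $\sigma$ is the projection of $\pi$. Lemma \ref{lem:step} gives $I=I_{m-1}(\sigma)R_m$, and \eqref{eq:ineq} follows by induction.

Suppose that neither is occupied. Then the last tile of each $Q$ is a blank or an up-elbow, and $I\ne NR_m$. We compare the right side of \eqref{eq:ineq} with the lower bound of Lemma \ref{lem:link}. If $Q$ ends in a blank, then $Q'\in\cP_{m-1}(\pi)$ and $N=I_{m-1}(\pi)$. By induction, these $Q$ contribute at most $y\,\Phi(N)$ in total.

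Group the $Q$ that end in an up-elbow according to the state $\sigma$ of $Q'$, which determines the type of the last step. The primes $\fp=I_{m-1}(\sigma)$ are distinct, and they have the same height as $I$ by Corollary \ref{cor:height}. By Lemma \ref{lem:step}(3), the length of $(R_{m-1}/J)_\fp$ is at least $1$, and it is at least $2$ if the step has type (iii). By induction, the group of $\sigma$ contributes at most this length times $\Phi(\fp)$. Lemma \ref{lem:link} now gives \eqref{eq:ineq}.

Take $m=|\cC|$ and $\pi=w$. By Lemma \ref{lem:final}, \eqref{eq:ineq} becomes
\[
\Phi(I_w)\ \ge\ \sum_{P\in\cP(w)}\mu(P)\,z^{D(P)} .
\]
On both sides the coefficients sum to $\deg X_w$, by Theorem \ref{thm:degree}. So equality holds.
\end{proof}

\section{Further Remarks on Diagonal Initial Ideals}\label{sec:further}

Theorem \ref{thm:indep} extends to ideals that are not prime. In case (G), the following result applies to all sums and intersections of Schubert determinantal ideals, and so to the ideals of alternating sign matrix varieties studied in \cite{KW}.

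\begin{cor}
Let $I\subsetneq R$ be a $B$-stable ideal of height $h$. The radical of $\ini_\prec(I)$ and the cycle $[\ini_\prec(I)]_h$ are the same for all diagonal term orders $\prec$. If $\ini_\prec(I)$ is radical for one diagonal term order, then all diagonal term orders give the same initial ideal.
\end{cor}

\begin{proof}
Since $B$ is connected, the minimal primes $\fp$ of $I$ are $B$-stable. The zero set of $\ini_\prec(I)$ is the union of the zero sets of the ideals $\ini_\prec(\fp)$. So the first statement follows from Theorem \ref{thm:indep} and Lemma \ref{lem:add}.

Suppose that $\ini_\prec(I)$ is radical, and let $\prec'$ be another diagonal order. Then
\[
\ini_{\prec'}(I)\subseteq\sqrt{\ini_{\prec'}(I)}=\ini_\prec(I).
\]
The two initial ideals have the same Hilbert function, so they are equal.
\end{proof}

Our results concern minimal primes and multiplicities. They do not produce a Gr\"obner basis or determine the embedded primes, so Problems 7.1 and 7.2 of \cite{KW} are not settled here.

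\end{document}
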